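\documentclass[reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title[The polyharmonic H\'enon--Lane--Emden system]{The polyharmonic H\'enon--Lane--Emden system for all positive exponents and all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all integers $m,n\ge1$, exponents $p,q>0$, and weights $\alpha,\beta\in\R$ for which the system $(-\Delta)^mu=|x|^\alpha v^p$, $(-\Delta)^mv=|x|^\beta u^q$ has a positive solution in $\R^n$. Nothing is assumed at infinity. The weights must exceed $-\min\{n,2m\}$. Given this, when $pq>1$ a solution exists exactly on and above the critical hyperbola. For $m\ge2$, nonexistence in the whole subcritical region was previously known only under the restriction $p,q\ge1$. When $pq\le1$, solutions always exist if $m$ is even. If $m$ is odd, they exist exactly when an explicit arithmetic condition holds, which requires $\alpha,\beta<-2$. The main tool is a weak Harnack inequality that needs no sign condition on the intermediate Laplacians. It yields the super polyharmonic property for all $pq>1$, answering a question of Le, and reduces nonexistence in that range to a known theorem for integral systems. We also prove that the hyperbola is the exact threshold for every noninteger order $s>1$, provided that $pq\ge1$ or one weight is nonnegative.
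\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

The subject of this paper is the system
\begin{equation}\label{eq_main}
(-\Delta)^mu=|x|^\alpha v^p,\qquad(-\Delta)^mv=|x|^\beta u^q\qquad\text{in }\R^n,
\end{equation}
with integers $m,n\ge1$, exponents $p,q>0$, and weights $\alpha,\beta\in\R$. For $pq\ne1$, if $(u,v)$ is a solution, then so is $(R^{\sigma_1}u(R\,\cdot),R^{\sigma_2}v(R\,\cdot))$, where
\begin{equation}\label{eq_sigma}
\sigma_1=\frac{2m+\alpha+p(2m+\beta)}{pq-1},\qquad\sigma_2=\frac{2m+\beta+q(2m+\alpha)}{pq-1}.
\end{equation}
The parameters lie on or above the critical hyperbola if
\begin{equation}\label{eq_super}
\frac{n+\alpha}{p+1}+\frac{n+\beta}{q+1}\le n-2m,
\end{equation}
and are called subcritical otherwise. The polyharmonic H\'enon--Lane--Emden conjecture \cite{Fa14,Ph15} predicts that \eqref{eq_super} characterizes the existence of positive solutions when $p,q\ge1$, $pq\ne1$, and $\alpha,\beta\ge0$.

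For $m=1$, subcritical nonexistence was recently proved for all $p,q>0$ and all weights in \cite{OAI26}, complementing the radial existence theory of Bidaut-V\'eron and Giacomini \cite{BG10}. Mei and Wei \cite{MW26} and Li, Lu, and Zhang \cite{LLZ26} extended the method to fractional orders below one. For $m\ge2$, Le \cite{Le26} proved the conjecture, taking the existence half from Villavert \cite{Vi14}, whose theorem covers $\alpha,\beta>-2$. Hu, Long, and Zou \cite[Corollaries 1.3 and 1.4]{HLZ26} proved subcritical nonexistence for arbitrary real weights and every real order below $n/2$. At orders greater than one, the nonexistence theorems of both papers require $p,q\ge1$.

This restriction excludes part of the superlinear region $pq>1$. It comes from the passage to an integral system. That passage rests either on Jensen's inequality for spherical means, as in the proofs of the super polyharmonic property \cite{WX99,CL13,Le26}, or on H\"older's inequality in a test function argument, as in \cite{CDM08,NY22}. Both go the wrong way when an exponent is less than one. Le leaves open whether the super polyharmonic property survives for $pq>1$ and $\min\{p,q\}<1$. He also shows that, without weights, it fails for even $m$ when $pq<1$ or $p=q=1$ \cite[Proposition 1.4]{Le26}.

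We remove all restrictions on $p,q>0$ and on the weights. By a \emph{solution} of \eqref{eq_main} we mean a pair of nonnegative functions $u,v\in C(\R^n)$ such that
\[
g=|x|^\alpha v^p,\qquad f=|x|^\beta u^q
\]
are locally integrable and \eqref{eq_main} holds in $\mathcal D'(\R^n)$. It is \emph{positive} if $u,v>0$ at every point. By elliptic regularity, positive solutions are smooth away from the origin, and belong to $C^{2m}(\R^n)$ when $\alpha,\beta\ge0$. For $n\ge2m$ they are exactly the positive pairs in $C(\R^n)\cap C^{2m}(\R^n\setminus\{0\})$ that solve \eqref{eq_main} off the origin (Remark \ref{rem_class}). For odd $m$ put
\[
\mathcal S_m=(2,4)\cup(6,8)\cup\dots\cup(2m-4,2m-2),\qquad\mathcal S_1=\emptyset.
\]

\begin{theorem}\label{thm_main}
Let $m,n\ge1$ be integers, $p,q>0$, and $\alpha,\beta\in\R$. Then \eqref{eq_main} has a positive solution if and only if
\begin{equation}\label{eq_weights}
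\alpha,\beta>-\min\{n,2m\}
\end{equation}
and one of the following conditions holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $pq>1$ and \eqref{eq_super} holds;
\item $pq\le1$ and $m$ is even;
\item $pq<1$, $m$ is odd, and there are $a,b\in\mathcal S_m$ such that
\begin{equation}\label{eq_cone}
a>2m+\alpha+pb,\qquad b>2m+\beta+qa.
\end{equation}
\end{enumerate}
In each case there is a radial positive solution. If \eqref{eq_weights} holds and \textup{(a)--(c)} all fail, then $u=v=0$ is the only nonnegative solution.
\end{theorem}

The numbers $a,b$ in (c) bound the growth rates of the solution that we construct. Condition (c) forces $\alpha,\beta<-2$. For odd $m\ge3$, $p=q$, and $\alpha=\beta$, it reduces under \eqref{eq_weights} to $\alpha<-2-(2m-2)p$. For example, $m=3$, $n\ge5$, $p=q=\frac12$, and $\alpha=\beta=-\frac92$ admit a positive solution. For the weights of the conjecture, the theorem takes the following form.

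\begin{corollary}\label{cor_henon}
Let $p,q>0$ and $\alpha,\beta\ge0$. Then \eqref{eq_main} has a positive solution $u,v\in C^{2m}(\R^n)$ if and only if either \eqref{eq_super} holds, or $m$ is even and $pq\le1$.
\end{corollary}

For the scalar equation, Ng\^o, Nguyen, Phan, and Ye \cite{NNPY20} classified all exponents in the unweighted case. Ng\^o and Ye \cite{NY22} treated exponents greater than one and weights greater than $-2m$.

The method also applies when $m$ is replaced by a noninteger order $s$. In that case solutions are required to lie in
\[
\mathcal L_s=\Big\{w:\int_{\R^n}|w|(1+|x|)^{-n-2s}\,dx<\infty\Big\},
\]
so that $(-\Delta)^su$ and $(-\Delta)^sv$ are defined as distributions. When we speak of order $s$, formulas \eqref{eq_main}--\eqref{eq_weights} are read with $s$ in place of $m$.

\begin{theorem}\label{thm_real}
Let $s>1$ be a noninteger, $n\ge1$, $p,q>0$, and $\alpha,\beta\in\R$. Assume that $pq\ge1$ or $\max\{\alpha,\beta\}\ge0$. Then the system of order $s$ has a positive solution if and only if \eqref{eq_super} and \eqref{eq_weights} hold.
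\end{theorem}

The analogous criterion for $\frac12\le s<1$ and $pq>1$ is \cite[Theorem 1.3]{LLZ26}. For noninteger $s>1$ we do not settle the remaining case, in which $pq<1$ and both weights are negative.

For $\mu>0$, let $E_\mu$ be the radial fundamental solution of $(-\Delta)^{\mu/2}$. It is a multiple of $|x|^{\mu-n}$, or of $|x|^{\mu-n}\log|x|$ if $\mu-n$ is a nonnegative even integer. For $\mu<n$ it is the positive Riesz kernel, and we consider the system
\begin{equation}\label{eq_int}
u=E_\mu*(|x|^\alpha v^p),\qquad v=E_\mu*(|x|^\beta u^q)\qquad\text{at every point of }\R^n.
\end{equation}
The next result answers the question of Le.

\begin{theorem}\label{thm_repr}
Let $s>0$, $p,q>0$ with $pq>1$, and $\alpha,\beta>-2s$. If $(u,v)$ is a nontrivial solution of the system of order $s$, then $n>2s$, the solution is positive, and \eqref{eq_int} holds with $\mu=2s$. If $s=m$ is an integer, then for $1\le i\le m-1$ we have $(-\Delta)^iu>0$ and $(-\Delta)^iv>0$ in $\R^n\setminus\{0\}$, and also at the origin when $\alpha,\beta\ge0$.
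\end{theorem}

Nonexistence for $pq>1$ then follows from the theorem below, which we use without reproving it. Its proof adapts the argument of \cite{OAI26}; see also \cite[Theorem 1.1]{HLZ26}.

\begin{theoremA}[{Le \cite[Theorem 1.5]{Le26}}]
Let $n\ge2$, $1<\mu<n$, $p,q>0$, and $\alpha,\beta\in\R$. If \eqref{eq_int} has a solution with $u,v$ positive and continuous on $\R^n$, then
\begin{equation}\label{eq_super_mu}
\frac{n+\alpha}{p+1}+\frac{n+\beta}{q+1}\le n-\mu.
\end{equation}
\end{theoremA}

For existence we prove the converse.

\begin{theorem}\label{thm_exist}
Let $1<\mu<n$, $p,q>0$, and $\alpha,\beta>-\mu$. If \eqref{eq_super_mu} holds, then \eqref{eq_int} has a positive, bounded, continuous, radial solution.
\end{theorem}

The observation behind Theorem \ref{thm_repr} is the following. If $w\ge0$ and $(-\Delta)^mw\ge0$, then the local mass of $(-\Delta)^mw$ is controlled by that of $w$, so $w$ satisfies a reverse H\"older inequality. Such an inequality improves itself to all small exponents, and it can then take the place of Jensen's inequality. The self-improvement is a standard device, familiar from the mean value inequality for small powers of harmonic functions \cite{FS72}. Deducing the integral representation from the decay of averages follows Caristi, D'Ambrosio, and Mitidieri \cite{CDM08}. Theorem \ref{thm_exist} uses the known principle that nonexistence in balls produces an entire solution; compare \cite{Vi14} and the constructions in \cite{NY22,LLZ26}.

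Section \ref{sec_harnack} contains the weak Harnack inequality, and Section \ref{sec_reduction} the proof of Theorem \ref{thm_repr}. Theorems \ref{thm_exist} and \ref{thm_real} are proved in Section \ref{sec_integral}. The solutions in cases (b) and (c) are constructed in Section \ref{sec_example}, and Section \ref{sec_odd} completes the proof of Theorem \ref{thm_main}.

\section{A weak Harnack inequality}\label{sec_harnack}

Here $s>0$ is real, and we write $s=m$ when it is an integer. Balls $B_R$ are centered at the origin. We put
\[
\alpha'=2s+\alpha,\qquad\beta'=2s+\beta,
\]
so that $p\sigma_2=\sigma_1+\alpha'$ and $q\sigma_1=\sigma_2+\beta'$ when $pq\ne1$. For $w\ge0$ we use the averages
\[
M_w(R)=R^{-n}\int_{B_R}w,\qquad T_w(R)=R^{2s}\int_{\R^n}\frac{w(x)}{(R+|x|)^{n+2s}}\,dx.
\]
A dyadic decomposition gives
\begin{equation}\label{eq_dyadic}
cM_w(R)\le T_w(R)\le C\sum_{j\ge0}2^{-2sj}M_w(2^jR).
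\end{equation}
Fix $\varphi\in C_c^\infty(B_2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_1$. For noninteger $s$, the operator $(-\Delta)^s$ acts away from the support of a function as convolution with a multiple of $|x|^{-n-2s}$. Hence, for every $s$, we have $|(-\Delta)^s\varphi|\le C(1+|x|)^{-n-2s}$ and $\int(-\Delta)^s\varphi=0$. The same holds for any test function.

\begin{lemma}\label{lem_compact}
Let $\mu,\rho>0$ and $\gamma>-\min\{n,\mu\}$. The functions $E_\mu*z$ with $|z|\le|x|^\gamma\one_{B_\rho}$ are uniformly bounded and equicontinuous on compact sets. The same is true if $E_\mu$ is multiplied by a smooth cutoff.
\end{lemma}

\begin{proof}
Choose a finite $\tau>\max\{1,n/\mu\}$ with $\gamma\tau>-n$. Then $|x|^\gamma\in L^\tau_{\rm loc}$ and $E_\mu\in L^{\tau'}_{\rm loc}$. Apply H\"older's inequality and the continuity of translations in $L^{\tau'}$.
\end{proof}

\begin{lemma}\label{lem_weights}
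If the system of order $s$ has a positive solution, then $\alpha,\beta>-\min\{n,2s\}$.
\end{lemma}

\begin{proof}
Since $v(0)>0$ and $g\in L^1_{\rm loc}$, we have $\alpha>-n$. For small $R$, testing with $\varphi(x/R)$ gives
\[
cR^{2s+\alpha}\le R^{2s-n}\int g\,\varphi(x/R)\,dx=\int\big(u(Rx)-u(0)\big)(-\Delta)^s\varphi\,dx.
\]
The right side tends to zero as $R\to0$. Indeed, the region $|x|\le\delta/R$ contributes at most $C\sup_{B_\delta}|u-u(0)|$, and the rest contributes at most $C_\delta R^{2s}$. Thus $\alpha>-2s$. The proof for $\beta$ is the same.
\end{proof}

Let $w,h\ge0$ be locally integrable with $(-\Delta)^sw=h$ in $\mathcal D'(\R^n)$, and assume $w\in\mathcal L_s$ if $s$ is not an integer. Testing with $\varphi(x/R)$ gives
\begin{equation}\label{eq_test}
\int_{B_R}h\le CR^{n-2s}T_w(R).
\end{equation}
Fix a radial nonincreasing $\chi\in C_c^\infty(B_1)$ equal to $1$ near the origin, and put $F=\chi E_{2s}$. Then $F\in L^t(\R^n)$ for $t=1+2s/n$, and
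\[
(-\Delta)^sF=\delta_0-\psi,\qquad\psi=(-\Delta)^s\big((1-\chi)E_{2s}\big).
\]
The function $\psi$ is smooth and satisfies $|\psi|\le C(1+|x|)^{-n-2s}$. It is supported in $B_1$ if $s$ is an integer. Let $F_R=R^{2s-n}F(\cdot/R)$ and $\psi_R=R^{-n}\psi(\cdot/R)$. Testing the equation with $F_R*\phi$ for $\phi\in C_c^\infty(\R^n)$, we obtain
\begin{equation}\label{eq_param}
w=F_R*h+\psi_R*w\qquad\text{a.e. in }\R^n.
\end{equation}

We need two elementary inequalities.

\begin{lemma}\label{lem_interp}
Let $p>0$ and $\gamma\in\R$. There are $\lambda\in(0,1)$ and $C$ such that, for $1\le r\le2$ and every nonnegative $w\in L^t(B_r)$,
\[
\int_{B_r}w\le C\Big(\int_{B_r}|x|^\gamma w^p\Big)^{\lambda/p}\|w\|_{L^t(B_r)}^{1-\lambda}.
\]
\end{lemma}

\begin{proof}
Choose $0<\theta<\min\{1,p\}$ with $\gamma\theta/(p-\theta)<n$. H\"older's inequality gives $\int_{B_r}w^\theta\le C(\int_{B_r}|x|^\gamma w^p)^{\theta/p}$. Now interpolate $L^1$ between $L^\theta$ and $L^t$, with $1=\lambda/\theta+(1-\lambda)/t$.
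\end{proof}

\begin{lemma}\label{lem_iter}
Let $0<\kappa<1$ and $N\ge0$. Suppose that $Y\ge0$ is bounded on $[r_0,r_1]$ and that $Y(r)\le D(\rho-r)^{-N}Y(\rho)^\kappa$ whenever $r_0\le r<\rho\le r_1$. Then
\[
Y(r_0)\le C(N,\kappa)\big(D(r_1-r_0)^{-N}\big)^{1/(1-\kappa)}.
\]
\end{lemma}

\begin{proof}
Put $\rho_i=r_1-2^{-i}(r_1-r_0)$ and $D'=D(r_1-r_0)^{-N}$. Then $Y(\rho_i)\le2^{N(i+1)}D'Y(\rho_{i+1})^\kappa$, so
\[
Y(r_0)\le Y(\rho_j)^{\kappa^j}\prod_{i<j}\big(2^{N(i+1)}D'\big)^{\kappa^i}.
\]
Let $j\to\infty$.
\end{proof}

\begin{proposition}\label{prop_harnack}
Let $w,h\ge0$ be locally integrable with $(-\Delta)^mw=h$, and let $p>0$ and $\gamma\in\R$. There are $C,N$, depending only on $n,m,p,\gamma$, such that for $1\le r<\rho\le2$
\begin{equation}\label{eq_harnack}
\int_{B_r}h\le\frac{C}{(\rho-r)^{2m}}\int_{B_\rho}w,\qquad\Big(\int_{B_r}w\Big)^p\le\frac{C}{(\rho-r)^N}\int_{B_\rho}|x|^\gamma w^p.
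\end{equation}
Consequently, for every $R>0$,
\begin{equation}\label{eq_scaled}
\int_{B_R}h\le CR^{n-2m}M_w(2R),\qquad R^{n+\gamma}M_w(R)^p\le C\int_{B_{2R}}|x|^\gamma w^p.
\end{equation}
\end{proposition}

\begin{proof}
The first inequality follows by testing with a cutoff between $B_r$ and $B_\rho$. Next let $r\le r'<\rho'\le\rho$ and $\delta=(\rho'-r')/2$. By \eqref{eq_param} with $R=\delta$, Young's inequality, and the first inequality,
\[
\|w\|_{L^t(B_{r'})}\le C\delta^{2m-n}\int_{B_{r'+\delta}}h+C\delta^{-n}\int_{B_{r'+\delta}}w\le C\delta^{-n}\int_{B_{\rho'}}w.
\]
Write $Y(r')=\int_{B_{r'}}w$ and $I=\int_{B_\rho}|x|^\gamma w^p$, which we may assume finite. Lemma \ref{lem_interp} gives
\[
Y(r')\le CI^{\lambda/p}(\rho'-r')^{-n(1-\lambda)}Y(\rho')^{1-\lambda}.
\]
By Lemma \ref{lem_iter}, $Y(r)\le CI^{1/p}(\rho-r)^{-n(1-\lambda)/\lambda}$, which is the second inequality. For \eqref{eq_scaled}, apply \eqref{eq_harnack} to $w(R\,\cdot)$ with $r=1$ and $\rho=2$.
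\end{proof}

\begin{remark}\label{rem_class}
Let $n\ge2m$, and let $u\in C(\R^n)\cap C^{2m}(\R^n\setminus\{0\})$ satisfy $(-\Delta)^mu=g\ge0$ off the origin. For $\phi\in C_c^\infty(\R^n)$, as $\varepsilon\to0$,
\[
\int g\,\big(1-\varphi(x/\varepsilon)\big)\phi=\int(u-u(0))(-\Delta)^m\phi+o(\varepsilon^{n-2m}).
\]
Hence $g\in L^1_{\rm loc}(\R^n)$ and the equation holds across the origin. This fails for $n<2m$, where the equation at the origin must be imposed. For instance, if $n=1$ and $p>1$, a multiple of $(1+|x|)^{-4/(p-1)}$ solves $u''''=u^p$ only for $x\ne0$.
\end{remark}

\section{Reduction to the integral system}\label{sec_reduction}

If one component of a solution vanishes identically, the equations show that the other does too. Thus both components of a nontrivial solution have positive mass on large balls. We estimate their averages, first for integer and then for noninteger order.

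\begin{proposition}\label{prop_decay}
Let $s=m$, $pq>1$, and $\alpha,\beta\in\R$. Every solution of \eqref{eq_main} satisfies
\[
M_u(R)\le CR^{-\sigma_1},\qquad M_v(R)\le CR^{-\sigma_2}\qquad(R>0),
\]
with $C$ independent of the solution.
\end{proposition}

\begin{proof}
Let $Y_u(r)=\int_{B_r}u$ and $Y_v(r)=\int_{B_r}v$. Apply the second inequality of \eqref{eq_harnack} to $v$ with $\gamma=\alpha$, and then the first one to $u$, using the midpoint of $r$ and $\rho$ as the intermediate radius. Doing the same with the roles exchanged, we get, for some $N$,
\[
Y_v(r)^p\le C(\rho-r)^{-N}Y_u(\rho),\qquad Y_u(r)^q\le C(\rho-r)^{-N}Y_v(\rho)\qquad(1\le r<\rho\le2).
\]
Combining these through the midpoint once more gives $Y_u(r)\le C(\rho-r)^{-N'}Y_u(\rho)^{1/(pq)}$. Since $pq>1$, Lemma \ref{lem_iter} yields $Y_u(1)\le C$, and likewise $Y_v(1)\le C$. Apply these bounds to the rescaled solution $(R^{\sigma_1}u(R\,\cdot),R^{\sigma_2}v(R\,\cdot))$.
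\end{proof}

For noninteger order the local estimates contain tails. On the other hand, membership in $\mathcal L_s$ gives polynomial growth, so we can work with growth exponents.

\begin{proposition}\label{prop_growth}
Let $s$ be a noninteger, $p,q>0$, and $\alpha,\beta\in\R$. For a nontrivial solution of order $s$, put
\[
\kappa_u=\limsup_{R\to\infty}\frac{\log M_u(R)}{\log R},\qquad\kappa_v=\limsup_{R\to\infty}\frac{\log M_v(R)}{\log R}.
\]
Then $\kappa_u,\kappa_v\in[-n,2s]$. For every $\varepsilon>0$ we have $T_u(R)=O(R^{\kappa_u+\varepsilon})$ and $T_v(R)=O(R^{\kappa_v+\varepsilon})$ as $R\to\infty$. Moreover,
\begin{equation}\label{eq_kappa}
\kappa_u\ge\alpha'+p\kappa_v,\qquad\kappa_v\ge\beta'+q\kappa_u.
\end{equation}
\end{proposition}

\begin{proof}
For large $R$ we have $cR^{-n}\le M_u(R)\le CT_u(R)\le CR^{2s}T_u(1)$. This gives $\kappa_u\in[-n,2s]$, and also the bound for $T_u$ when $\kappa_u=2s$. If $\kappa_u<2s$, that bound follows from \eqref{eq_dyadic}. The same applies to $v$.

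By \eqref{eq_param} with $R=1$ and \eqref{eq_test}, every pair $w,h$ as in Section \ref{sec_harnack} satisfies
\[
\|w\|_{L^t(B_1)}\le\|F\|_{L^t}\int_{B_2}h+CT_w(1)\le CT_w(1).
\]
Taking $w=v(R\,\cdot)$ gives $\|v(R\,\cdot)\|_{L^t(B_1)}\le CT_v(R)$. Also, \eqref{eq_test} for $u$ reads $\int_{B_1}|x|^\alpha v(Rx)^p\,dx\le CR^{-\alpha'}T_u(R)$. Hence Lemma \ref{lem_interp} gives
\[
M_v(R)\le C\big(R^{-\alpha'}T_u(R)\big)^{\lambda/p}T_v(R)^{1-\lambda}.
\]
It follows that $\kappa_v\le\lambda(\kappa_u-\alpha')/p+(1-\lambda)\kappa_v$. Since $\kappa_v$ is finite and $\lambda>0$, this is the first inequality of \eqref{eq_kappa}. The second is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_repr}]
The hypotheses give $\sigma_1,\sigma_2>0$. We claim that $T_u(R),T_v(R)\to0$ as $R\to\infty$. For integer $s$ this follows from Proposition \ref{prop_decay} and \eqref{eq_dyadic}. For noninteger $s$, \eqref{eq_kappa} gives $(1-pq)\kappa_u\ge\alpha'+p\beta'$, that is, $\kappa_u\le-\sigma_1$. Likewise $\kappa_v\le-\sigma_2$, and the claim follows from Proposition \ref{prop_growth}.

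By \eqref{eq_test}, $\int_{B_R}g=o(R^{n-2s})$. Since $g\not\equiv0$, we must have $n>2s$. In particular $F_R=\chi(\cdot/R)E_{2s}$, and this increases to $E_{2s}$ as $R\to\infty$.

On bounded sets $g\le C|x|^\alpha$, so $F_R*g$ is continuous by Lemma \ref{lem_compact}. The function $\psi_R*u$ is continuous too, and therefore $u=F_R*g+\psi_R*u$ at every point. For $|x|\le R$ we have $|\psi_R*u(x)|\le CT_u(R)\to0$. Monotone convergence now gives $u=E_{2s}*g$ everywhere, and in the same way $v=E_{2s}*f$. In particular $u,v>0$.

Let $s=m$ and $1\le i\le m-1$. The composition formula for Riesz kernels \cite[Chapter V]{St70} and Tonelli's theorem give $u=E_{2i}*(E_{2m-2i}*g)$. Hence $(-\Delta)^iu=E_{2m-2i}*g$ in $\mathcal D'(\R^n)$. The right side is bounded below by a positive constant on each ball. The left side is continuous off the origin, and everywhere if $\alpha,\beta\ge0$. The same holds for $v$.
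\end{proof}

\section{Existence for the integral system}\label{sec_integral}

\begin{proof}[Proof of Theorem \ref{thm_exist}]
Put $K=E_\mu$ and $s=\mu/2$. Since $\alpha,\beta>-\mu$, condition \eqref{eq_super_mu} gives $\frac1{p+1}+\frac1{q+1}<1$. Thus $pq>1$ and $\sigma_1,\sigma_2>0$. Let $X$ be the space of continuous radial functions on $\overline{B_1}$ with the maximum norm. By Lemma \ref{lem_compact}, the operator $G_\gamma z=K*(\one_{B_1}|x|^\gamma z)$ is compact on $X$ for $\gamma\in\{\alpha,\beta\}$.

\medskip
\noindent\textit{Step 1: there is no solution in the ball.} Suppose that $u,v\in X$ are positive, with $u=G_\alpha v^p$ and $v=G_\beta u^q$. Extend $f$ and $g$ by zero outside $B_1$, and put $I=\int fu=\int gv>0$. Since $\mu>1$, the gradient $\nabla K$ is locally integrable. Hence $u=K*g$ is $C^1$ off the origin, with $\nabla u=\nabla K*g$. Moreover,
\[
|x|\,|\nabla K(x-y)|\,g(y)\le C\big(|x-y|^{\mu-n}|y|^\alpha+|x-y|^{\mu-1-n}|y|^{\alpha+1}\big)\one_{B_1}(y).
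\]
By Lemma \ref{lem_compact}, the integral of the right side in $y$ is bounded for $x\in B_1$. The same holds with $f$ in place of $g$. So Fubini's theorem applies and gives
\[
\int f\,x\cdot\nabla u+\int g\,x\cdot\nabla v=\iint f(x)g(y)\,(x-y)\cdot\nabla K(x-y)\,dx\,dy=(\mu-n)I.
\]
Now integrate by parts on $B_1\setminus B_\delta$ and let $\delta\to0$. The inner boundary term is $O(\delta^{n+\beta})$, so
\[
\int f\,x\cdot\nabla u=\frac1{q+1}\int_{\partial B_1}u^{q+1}-\frac{n+\beta}{q+1}\,I,
\]
and there is a similar identity for $v$. Adding them, we find
\[
\Big(\frac{n+\alpha}{p+1}+\frac{n+\beta}{q+1}-n+\mu\Big)I=\int_{\partial B_1}\Big(\frac{u^{q+1}}{q+1}+\frac{v^{p+1}}{p+1}\Big)>0.
\]
This contradicts \eqref{eq_super_mu}.

\medskip
\noindent\textit{Step 2: large solutions of a perturbed problem.} For $z\ge0$ put $Sz=G_\alpha\big((G_\beta z^q)^p\big)$. This map is continuous, compact, and homogeneous of degree $pq$. For $0<\varepsilon<1$, apply Schauder's theorem to $z\mapsto(Sz+\varepsilon)/\|Sz+\varepsilon\|$ on $\{z\in X:0\le z\le1\}$. We obtain $z_\varepsilon$ with
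\[
\lambda_\varepsilon z_\varepsilon=Sz_\varepsilon+\varepsilon,\qquad\|z_\varepsilon\|=1,\qquad0<\lambda_\varepsilon\le C.
\]
Suppose that $\lambda_\varepsilon\to\lambda>0$ along a sequence $\varepsilon\to0$. Then a subsequence of $z_\varepsilon$ converges to some $z$ with $\|z\|=1$ and $Sz=\lambda z$. The functions $u=\lambda^{-1/(pq-1)}z$ and $v=G_\beta u^q$ then contradict Step 1. Therefore $\lambda_\varepsilon\to0$.

Put $U=\lambda_\varepsilon^{-1/(pq-1)}z_\varepsilon$ and $V=G_\beta U^q$. Then $U-G_\alpha V^p$ is a positive constant, and
\[
R=R_\varepsilon:=\max\{\|U\|^{1/\sigma_1},\|V\|^{1/\sigma_2}\}\to\infty.
\]
On $\overline{B_R}$, the functions $u_\varepsilon=R^{-\sigma_1}U(\cdot/R)$ and $v_\varepsilon=R^{-\sigma_2}V(\cdot/R)$ satisfy
\begin{equation}\label{eq_approx}
u_\varepsilon=d_\varepsilon+K*g_\varepsilon,\qquad v_\varepsilon=K*f_\varepsilon,\qquad\max\{\sup u_\varepsilon,\sup v_\varepsilon\}=1.
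\end{equation}
Here $d_\varepsilon>0$ is a constant, $g_\varepsilon=\one_{B_R}|x|^\alpha v_\varepsilon^p$, and $f_\varepsilon=\one_{B_R}|x|^\beta u_\varepsilon^q$.

\medskip
\noindent\textit{Step 3: uniform decay.} The mean of $K(x-y)$ over the sphere $|y|=\rho$ is comparable to $\max\{|x|,\rho\}^{\mu-n}$. The lower bound is clear. The upper bound follows from homogeneity and $n-\mu<n-1$. So, by \eqref{eq_approx}, the functions $u_\varepsilon$ and $v_\varepsilon$ are comparable to nonincreasing functions of the radius, uniformly in $\varepsilon$. It follows that
\begin{equation}\label{eq_nondeg}
\max\{u_\varepsilon(0),v_\varepsilon(0)\}\ge c>0.
\end{equation}
It also follows that, for $0<r\le R$,
\[
u_\varepsilon(r)\ge cr^{\mu-n}\int_{B_r}g_\varepsilon\ge cr^{\mu+\alpha}v_\varepsilon(r)^p,\qquad v_\varepsilon(r)\ge cr^{\mu+\beta}u_\varepsilon(r)^q.
\]
Since $pq>1$, we conclude that $u_\varepsilon(r)\le Cr^{-\sigma_1}$ and $v_\varepsilon(r)\le Cr^{-\sigma_2}$. In particular $d_\varepsilon\le u_\varepsilon(R)\to0$, and
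\[
g_\varepsilon\le C\min\{|x|^\alpha,|x|^{-\mu-\sigma_1}\},\qquad f_\varepsilon\le C\min\{|x|^\beta,|x|^{-\mu-\sigma_2}\}.
\]

\medskip
\noindent\textit{Step 4: conclusion.} For $|x|\le L/2$, the region $|y|>L$ contributes $O(L^{-\sigma_1}+L^{-\sigma_2})$ to the potentials in \eqref{eq_approx}, uniformly in $\varepsilon$. Together with Lemma \ref{lem_compact}, this shows that $u_\varepsilon,v_\varepsilon$ are equicontinuous on compact sets. A subsequence converges locally uniformly, and the limit solves \eqref{eq_int} by dominated convergence. The limit is radial and bounded. It is nontrivial by \eqref{eq_nondeg}, and therefore positive.
\end{proof}

\begin{corollary}\label{cor_super}
Let $s\ge1$, $pq>1$, and $\alpha,\beta>-\min\{n,2s\}$. If the system of order $s$ has a nontrivial solution, then \eqref{eq_super} holds. Conversely, if \eqref{eq_super} holds, there is a positive radial solution.
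\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm_repr} and Theorem A with $\mu=2s$. If \eqref{eq_super} holds, then $n>2s$, because its left side is positive. Let $(u,v)$ be given by Theorem \ref{thm_exist} with $\mu=2s$. It is bounded, so $u,v\in\mathcal L_s$. For $\phi\in C_c^\infty(\R^n)$, Fubini's theorem gives
\[
\int u\,(-\Delta)^s\phi=\int g\,\big(E_{2s}*(-\Delta)^s\phi\big)=\int g\phi,
\]
and similarly for $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_real}]
Conditions \eqref{eq_super} and \eqref{eq_weights} together imply $pq>1$, so they are sufficient by Corollary \ref{cor_super}. Conversely, suppose that a positive solution exists. Lemma \ref{lem_weights} gives \eqref{eq_weights}, and it remains to exclude $pq\le1$. By \eqref{eq_kappa},
\[
(1-pq)\kappa_u\ge\alpha'+p\beta'>0,\qquad(1-pq)\kappa_v\ge\beta'+q\alpha'>0.
\]
If $pq\le1$, this forces $pq<1$ and $\kappa_u,\kappa_v>0$. Then $2s\ge\kappa_u>2s+\alpha$, so $\alpha<0$. Likewise $\beta<0$, contrary to the hypothesis. Hence $pq>1$, and Corollary \ref{cor_super} gives \eqref{eq_super}.
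\end{proof}

\section{Positive solutions when \texorpdfstring{$pq\le1$}{pq at most 1}}\label{sec_example}

From now on $s=m$. We begin with even $m$. The continuation argument below is that of \cite[Proposition 1.4]{Le26}, adjusted to cover $pq=1$. A different construction is needed near the origin, since the radial initial value problem is not available for weights at most $-2$.

\begin{proposition}\label{prop_even}
If $m$ is even, $pq\le1$, and \eqref{eq_weights} holds, then \eqref{eq_main} has a positive radial solution.
\end{proposition}

\begin{proof}
\textit{Step 1: a solution near the origin.} Let $P=\sum_{j=0}^{m-1}|x|^{2j}$, so that $P\ge1$ and $\Delta^mP=0$. Consider
\[
U=P+\varepsilon^{\alpha'}E_{2m}*(\one_{B_2}|x|^\alpha V^p),\qquad V=P+\varepsilon^{\beta'}E_{2m}*(\one_{B_2}|x|^\beta U^q)\qquad\text{on }\overline{B_2}.
\]
Since $\alpha',\beta'>0$, Lemma \ref{lem_compact} and Schauder's theorem give, for small $\varepsilon$, a continuous radial solution with $|U-P|\le\frac12$ and $|V-P|\le\frac12$.

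The two densities are bounded in $L^1$, and in $L^\infty$ near $\partial B_1$, uniformly in $\varepsilon$. Hence the derivatives of $U-P$ and $V-P$ of order at most $2m-1$ tend to zero on $\partial B_1$ as $\varepsilon\to0$. Fix $\varepsilon$ so small that $\Delta^iU(1)>0$ for $0\le i\le m-1$ and $(\Delta^iU)'(1)>0$ for $0\le i\le m-2$, and likewise for $V$. The remaining derivative is positive as well, because
\[
|\partial B_1|\,(\Delta^{m-1}U)'(1)=\varepsilon^{\alpha'}\int_{B_1}|x|^\alpha V^p>0,
\]
and the same holds for $V$. The pair $u=U(\cdot/\varepsilon)$, $v=V(\cdot/\varepsilon)$ solves \eqref{eq_main} in $B_{2\varepsilon}$.

\medskip
\noindent\textit{Step 2: continuation.} Continue $(u,v)$ as a solution of the radial system to a maximal interval $[\varepsilon,\rho)$. We have $(r^{n-1}(\Delta^iu)')'=r^{n-1}\Delta^{i+1}u$, with $\Delta^mu=r^\alpha v^p$, and similarly for $v$. Hence $\Delta^iu$ and $\Delta^iv$ remain positive and increasing for $0\le i\le m-1$.

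Suppose that $\rho<\infty$, and let $\delta>0$ be small. Integrating from $\rho-\delta$ and using monotonicity, we get
\[
u\le C_\delta+C\delta^{2m}v^p,\qquad v\le C_\delta+C\delta^{2m}u^q\qquad\text{on }[\rho-\delta,\rho),
\]
with $C$ independent of $\delta$. Since $pq\le1$, this gives $u\le C'_\delta+C'\delta^{2m(1+p)}(1+u)$. For small $\delta$ it follows that $u$ is bounded. Then so are $v$, all $\Delta^iu$ and $\Delta^iv$, and their first derivatives. This contradicts the maximality of $\rho$.
\end{proof}

For odd $m$ we prescribe the growth at infinity instead.

\begin{proposition}\label{prop_odd_exist}
If \eqref{eq_weights} and condition \textup{(c)} of Theorem \ref{thm_main} hold, then \eqref{eq_main} has a positive radial solution.
\end{proposition}

\begin{proof}
Choose $k,l\in\{4,8,\dots,2m-2\}$ with $a\in(k-2,k)$ and $b\in(l-2,l)$. Put $\nu=2m-k\ge2$. By \eqref{eq_weights} and \eqref{eq_cone},
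\begin{equation}\label{eq_range}
-n<\alpha<\alpha+pb<a-2m<-\nu.
\end{equation}
In particular $\nu<n$ and $n\ge3$.

\medskip
\noindent\textit{Step 1: the linear problem.} Let $z$ be continuous and radial with $0\le z\le(1+|x|)^{pb}$, and put $w=E_\nu*(|x|^\alpha z)\ge0$. For $-n<\gamma<-\nu$, the potential $E_\nu*|x|^\gamma$ is a finite multiple of $|x|^{\gamma+\nu}$. So \eqref{eq_range} gives
\begin{equation}\label{eq_w}
w\le C|x|^{\alpha+\nu}\quad(|x|\le1),\qquad w\le C|x|^{a-k}\quad(|x|\ge1).
\end{equation}
For radial $h$, let $Jh=0$ on $B_1$ and
\[
Jh(r)=\int_1^r\rho^{1-n}\int_1^\rho\tau^{n-1}h(\tau)\,d\tau\,d\rho\qquad(r\ge1).
\]
Then $\Delta Jh=\one_{\{|x|>1\}}h$ in $\mathcal D'(\R^n)$. Define
\[
Lz=E_k*(\one_{B_1}w)+J^{k/2}w.
\]
Since $k/2$ is even, $(-\Delta)^{k/2}Lz=w$. Therefore $(-\Delta)^mLz=|x|^\alpha z$.

For $\gamma>-2$ we have $0\le Jr^\gamma\le C_\gamma r^{\gamma+2}$. As $a-k>-2$, \eqref{eq_w} gives $0\le J^{k/2}w\le C|x|^a$. The term $E_k*(\one_{B_1}w)$ is locally bounded by Lemma \ref{lem_compact}, because $\alpha+\nu>-\min\{n,k\}$. It is $O(|x|^{k-2})$ at infinity, because $n\ge3$. Put $P_k=1+|x|^{k-2}$, so that $\Delta^mP_k=0$ and $P_k\le(1+|x|)^a$. We have shown that
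\begin{equation}\label{eq_L}
-C_0P_k\le Lz\le C_0(1+|x|)^a,
\end{equation}
with $C_0$ independent of $z$.

The functions $Lz$ are equicontinuous on compact sets, by Lemma \ref{lem_compact} and \eqref{eq_w}. Together with dominated convergence, this shows that on the class of $z$ considered, $L$ is continuous for locally uniform convergence. We extend $L$ to multiples of such $z$ by linearity. Exchanging $(\alpha,p,a,k)$ and $(\beta,q,b,l)$ gives an operator $\widetilde L$ with the corresponding properties.

\medskip
\noindent\textit{Step 2: the fixed point.} By \eqref{eq_cone} we have $a>pb$ and $b>qa$. Choose $\Lambda$ so large that $4C_0\Lambda^{pb}\le\Lambda^a$ and $4C_0\Lambda^{qa}\le\Lambda^b$. Let $\mathcal K$ be the set of continuous radial pairs with
\[
0\le u\le\Lambda^a(1+|x|)^a,\qquad0\le v\le\Lambda^b(1+|x|)^b.
\]
It is closed and convex in the topology of locally uniform convergence. By \eqref{eq_L}, the map
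\[
(u,v)\mapsto\Big(\tfrac12\Lambda^aP_k+L(v^p),\ \tfrac12\Lambda^bP_l+\widetilde L(u^q)\Big)
\]
sends $\mathcal K$ into itself, and its components are at least $\frac14\Lambda^aP_k$ and $\frac14\Lambda^bP_l$. It is continuous and has relatively compact image. The Schauder--Tychonoff theorem gives a fixed point, which is a positive solution of \eqref{eq_main}.
\end{proof}

\section{Nonexistence for odd order}\label{sec_odd}

It remains to show that (c) is necessary when $m$ is odd and $pq\le1$. The following lemma uses the usual sign chain for spherical means; compare \cite{WX99,NNPY20} and \cite[Lemma 2.1]{Le26}.

\begin{lemma}\label{lem_level}
Let $m$ be odd, and let $w,h\ge0$ be locally integrable with $(-\Delta)^mw=h$. There is $k\in\{0,4,8,\dots,2m-2\}$ such that
\[
\int_{B_R}h=o(R^{n-2m+k})\qquad\text{as }R\to\infty,
\]
and, if $k>0$, also $M_w(R)\ge cR^{k-2}$ for large $R$.
\end{lemma}

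\begin{proof}
Convolve $w$ with a nonnegative mollifier supported in $B_1$, and average the result over rotations. This gives a smooth radial function $W\ge0$. The functions $W_i=(-\Delta)^iW$ satisfy $W_m\ge0$ and
\[
\int_{B_R}h\le\int_{B_{R+1}}W_m,\qquad\int_{B_R}W\le\int_{B_{R+1}}w,\qquad r^{n-1}W_i'(r)=-\int_0^r\tau^{n-1}W_{i+1}\,d\tau.
\]
Let $j\ge0$ be the least index such that $W_i\ge0$ everywhere for all $j\le i\le m$.

If $j\ge1$, then $W_{j-1}$ is nonincreasing and takes a negative value. So $W_{j-1}\le-c<0$ for large $r$. Integrating the last relation $j-1$ times gives $(-1)^jW\ge cr^{2j-2}$ for large $r$. Thus $j$ is even, and $M_w(R)\ge cR^{2j-2}$ for large $R$.

In all cases $j$ is even, so $j\le m-1$ because $m$ is odd. Hence $W_j$ is nonnegative and nonincreasing, and it has a finite limit $\ell$ at infinity. Therefore
\[
\int_{B_R}W_m\le\int(W_j-\ell)\,(-\Delta)^{m-j}\big[\varphi(x/R)\big]\,dx=o(R^{n-2m+2j}).
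\]
Take $k=2j$.
\end{proof}

\begin{proposition}\label{prop_odd_nec}
Let $m$ be odd, $pq\le1$, and $\alpha,\beta>-2m$. If \eqref{eq_main} has a nontrivial solution, then condition \textup{(c)} of Theorem \ref{thm_main} holds.
\end{proposition}

\begin{proof}
Let $k$ and $l$ be given by Lemma \ref{lem_level} for $u$ and $v$, respectively. The two inequalities in \eqref{eq_scaled} give
\begin{equation}\label{eq_feed}
R^{\alpha'}M_v(R)^p\le CM_u(4R),\qquad R^{\beta'}M_u(R)^q\le CM_v(4R).
\end{equation}
The second inequality in \eqref{eq_scaled} and Lemma \ref{lem_level} give
\begin{equation}\label{eq_cap}
R^{\alpha'}M_v(R)^p=o(R^k),\qquad R^{\beta'}M_u(R)^q=o(R^l)\qquad(R\to\infty).
\end{equation}

\medskip
\noindent\textit{Step 1: growth forced by the system.} Fix $R_0$ with $M_u(R_0)>0$. By \eqref{eq_feed},
\begin{equation}\label{eq_rec}
M_u(16R)\ge cR^{\alpha'+p\beta'}M_u(R)^{pq}.
\end{equation}
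If $pq=1$, then $M_u$ grows faster than every power along $R=16^iR_0$, since $\alpha'+p\beta'>0$. This contradicts \eqref{eq_cap}. So $pq<1$.

Put $a_0=-\sigma_1>0$ and $b_0=-\sigma_2>0$. Then
\[
a_0=\alpha'+pb_0,\qquad b_0=\beta'+qa_0,\qquad\alpha'+p\beta'=(1-pq)a_0.
\]
By \eqref{eq_rec}, the function $Z(R)=R^{-a_0}M_u(R)$ satisfies $Z(16R)\ge cZ(R)^{pq}$. By induction, $Z(16^iR_0)\ge\min\{Z(R_0),c^{1/(1-pq)}\}$ for all $i$. Since $R^nM_u(R)$ is nondecreasing, we get $M_u(R)\ge cR^{a_0}$ for all large $R$. Likewise $M_v(R)\ge cR^{b_0}$.

\medskip
\noindent\textit{Step 2: the minimal growth rates.} For large $R$ we also have $M_u(R)\ge cR^{k-2}$. This comes from Lemma \ref{lem_level} if $k>0$, and from Step 1 if $k=0$. Similarly $M_v(R)\ge cR^{l-2}$. Inserting these bounds into \eqref{eq_feed}, we obtain $M_u(R)\ge cR^{a_1}$ and $M_v(R)\ge cR^{b_1}$ for large $R$, where
\[
a_1=\max\{a_0,\ k-2,\ \alpha'+p(l-2)\},\qquad b_1=\max\{b_0,\ l-2,\ \beta'+q(k-2)\}.
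\]
Observe that
\[
\alpha'+pb_1=\max\{a_0,\ \alpha'+p(l-2),\ (1-pq)a_0+pq(k-2)\}.
\]
The last entry is a convex combination of $a_0$ and $k-2$. Hence $a_1=\max\{k-2,\alpha'+pb_1\}$, and by symmetry $b_1=\max\{l-2,\beta'+qa_1\}$.

By \eqref{eq_cap}, we have the strict inequalities $\alpha'+pb_1<k$ and $\beta'+qa_1<l$. Therefore
\[
k-2\le a_1<k,\qquad l-2\le b_1<l.
\]
Since $a_1,b_1>0$, neither $k$ nor $l$ is zero.

\medskip
\noindent\textit{Step 3: conclusion.} Put $a=a_1+\varepsilon a_0$ and $b=b_1+\varepsilon b_0$. For small $\varepsilon>0$ we have $a\in(k-2,k)\subset\mathcal S_m$ and $b\in(l-2,l)\subset\mathcal S_m$. Moreover,
\[
a-\alpha'-pb\ge\varepsilon(a_0-pb_0)=\varepsilon\alpha'>0,\qquad b-\beta'-qa\ge\varepsilon\beta'>0.
\]
This is \eqref{eq_cone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Condition \eqref{eq_weights} is necessary by Lemma \ref{lem_weights}, so assume that it holds. In cases (a), (b), and (c), a positive radial solution is given by Corollary \ref{cor_super}, Proposition \ref{prop_even}, and Proposition \ref{prop_odd_exist}, respectively.

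Conversely, suppose that a nontrivial nonnegative solution exists. If $pq>1$, then (a) holds by Corollary \ref{cor_super}. If $pq\le1$ and $m$ is even, then (b) holds. If $pq\le1$ and $m$ is odd, then (c) holds by Proposition \ref{prop_odd_nec}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_henon}]
Since $\alpha,\beta\ge0$, condition \eqref{eq_weights} holds, and \eqref{eq_super} implies $pq>1$. Case (c) cannot occur, because it would give $2m-2>a>2m+\alpha$. Finally, a positive solution has continuous right sides, so $u,v\in C^1(\R^n)$. The right sides are then locally H\"older continuous, and $u,v\in C^{2m}(\R^n)$ by the Schauder estimates.
\end{proof}

\end{document}
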